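\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{NotConv}[thm]{Notation and Conventions}
\newtheorem{setting}[thm]{Setting}

\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calk}{\mathcal{K}}

\title{Measures on Perfect PAC Fields via Random Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chatzidakis and Ramsey that groups definable in bounded perfect PAC fields and in perfect Frobenius fields are definably amenable. The proof uses neither Markov chains nor a structure theorem for definable groups, and it applies to every perfect PAC field. It also gives birationally invariant Keisler measures on the varieties over any such field.
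\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CR2}, Chatzidakis and Ramsey considered perfect PAC fields which are bounded or Frobenius. They constructed birationally invariant measures on the varieties over these fields, and proved that every definable group is definably amenable, that is, has a left-invariant finitely additive probability measure on its definable subsets. In this paper, we give a shorter proof of both results. It needs no hypothesis on the Galois group, so it shows that groups definable in \emph{any} perfect PAC field are definably amenable. This answers Question (3) at the end of \cite{CR2}.

Groups definable in pseudo-finite fields are definably amenable by counting, but groups with a simple theory need not be \cite{CHKKMPR}, and the counting measure has no full analogue in a PAC field whose Galois group is not procyclic \cite{Ha}. For a free Galois group of finite rank, Chatzidakis and Ramsey \cite{CR1}, building on Jarden and Kiehne \cite{JK}, obtained a measure by lifting the generators at random to the Galois group of a function field. When the group is not free, the lifts may generate too large a subgroup. In \cite{CR2} this is corrected by a Markov chain, adapted from work of Johnson, when the Galois group is the universal Frattini cover of a finite group. The structure theorem of Hrushovski and Pillay \cite{HP}, which rests on the group configuration, then reduces definable groups to algebraic groups. Bounded fields and Frobenius fields are reached by two separate approximations, using the logic of inverse systems.

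Throughout, a definable group has as its universe a definable subset of some $K^n$. This matters for the extension to all perfect PAC fields. The introduction of \cite{CR2} mentions groups which are not definably amenable, obtained by coding graphs in PAC fields. That coding produces \emph{interpretable} groups, and Theorem~\ref{main} shows that such examples cannot be definable in our sense. For the fields treated in \cite{CR2}, the conclusion holds under either reading (see the Concluding Remarks).

We keep the random lifts and the ultralimits of \cite{CR1,CR2}, and change three things. First, a finitely generated projective group is a retract of a free group. Composing a random lift with one fixed splitting gives a subgroup of the right size at once, so no Markov chain is needed. Second, passing to a cover of bounded degree increases these measures by at most a bounded factor. The translates of a measure on a definable group therefore overlap uniformly, and a standard Hilbert space argument gives an invariant measure. This replaces \cite{HP}. Third, we approximate an arbitrary perfect PAC field by fields which have a relatively algebraically closed PAC \emph{subfield} with finitely generated Galois group, and measure the traces of definable sets on that subfield. The results we quote for the two main theorems are classical, and are listed in Facts~\ref{facts} and~\ref{eet}.

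\section{Preliminaries}

\begin{NotConv}
Formulas are in the language of rings, and parameters are allowed. Measures on Boolean algebras are non-negative, finite and finitely additive. Varieties are affine, which is no loss for birational statements. Homomorphisms of profinite groups are continuous, generation is topological, and $\hat F_e$ is the free profinite group of rank $e$. We let $\gal(E)$ act on the algebraic closure $E\alg$, and write $[E':E]_s$ for the separable degree. Recall that for a perfect field $k$, an extension $E/k$ is regular if and only if $k$ is relatively algebraically closed in $E$, if and only if the restriction $\gal(E)\to\gal(k)$ is onto.
\end{NotConv}

\begin{defn}
A field is \emph{PAC} if all absolutely irreducible varieties over it have rational points. A profinite group $\Gamma$ is \emph{projective} if every homomorphism $\Gamma\to A$ lifts along every epimorphism $B\to A$ of profinite groups.
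\end{defn}

\begin{fact}\label{facts}
\begin{enumerate}
\item The class of perfect PAC fields is elementary and closed under algebraic extensions \cite[Proposition 11.3.2, Corollary 11.2.5]{FJ}.
\item If $K$ is PAC, then $\gal(K)$ is projective (Ax, Gruenberg; \cite[Theorem 11.6.2, Lemma 22.3.2]{FJ}).
\item Let $E$ be a field, $\Gamma$ a projective group, and $\rho:\Gamma\to\gal(E)$ a homomorphism. There are a perfect PAC field $E'\supseteq E$ and an identification $\gal(E')=\Gamma$ under which restriction to $E\alg$ is $\rho$ (Lubotzky--van den Dries; apply \cite[Theorem 23.1.1]{FJ} to the fixed field of $\rho(\Gamma)$). We say that $E'$ \emph{realizes} $\rho$. Note that $E'\cap E\alg$ is the fixed field of $\rho(\Gamma)$.
\item If $\gal(k)$ is finitely generated and $k\prec k^*$, then the restriction $\gal(k^*)\to\gal(k)$ is bijective. (The number of Galois extensions of each degree is finite, and is specified by the theory.)
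\item The finite Galois extensions of an ultraproduct $\prod F_i/\cald$ are the fields $\prod L_i/\cald$, where the $L_i/F_i$ are Galois of bounded degree. The corresponding Galois group is $\prod\gal(L_i/F_i)/\cald$, acting coordinatewise. (Apply \L o\'s's Theorem to minimal polynomials of primitive elements; see \cite{CDM}.)
\end{enumerate}
\end{fact}

We use the Elementary Equivalence Theorem \cite[Theorem 20.3.3]{FJ} in the following form.

\begin{fact}\label{eet}
For $j=1,2$, let $K_j$ be a perfect PAC field and $M_j$ a perfect subfield. Let $f:M_1\alg\to M_2\alg$ and $\theta:\gal(K_1)\to\gal(K_2)$ be isomorphisms such that $f(M_1)=M_2$ and $f(\sigma c)=\theta(\sigma)f(c)$ for all $\sigma\in\gal(K_1)$ and $c\in M_1\alg$. Then $f|_{M_1}$ is a partial elementary map from $K_1$ to $K_2$.
\end{fact}

\subsection*{Definable closure and traces of definable sets}

The next lemma is known \cite[4.5]{CP}; we include a proof.

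\begin{lem}\label{dcl}
A relatively algebraically closed subfield $M$ of a perfect PAC field $K$ is definably closed.
\end{lem}

\begin{proof}
Let $\Omega$ be the fraction field of the domain $K\alg\otimes_{M\alg}K\alg$, with its two embeddings $i_1,i_2:K\alg\to\Omega$. It is Galois over $E=i_1(K)i_2(K)$. By projectivity, the homomorphism $\gal(K)\to\gal(\Omega/E)$ given by $\sigma\mapsto\sigma\otimes\sigma$ lifts to $\gal(E)$. Let $E'$ realize such a lift. By Fact~\ref{eet}, both $i_1,i_2:K\to E'$ are elementary. They agree on $M$, hence on every $b\in K$ definable over $M$. But $b\otimes1=1\otimes b$ forces $b\in M\alg\cap K=M$.
\end{proof}

\begin{defn}
A formula over a field $k$ is \emph{quasi-finite} if it has the form $\exists y\,\psi(x,y)$, where $x,y$ are tuples, $\psi$ is quantifier-free, and there is an integer $D$ such that, in every extension field of $k$, each $\psi(a,y)$ has at most $D$ solutions.
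\end{defn}

A solution $c$ of $\psi(a,y)$ is then algebraic over $k(a)$, and $[k(a,c):k(a)]_s\leq D$. Up to equivalence, quasi-finite formulas are closed under finite conjunctions and disjunctions. For $k=K$, the following lemma is the usual description of definable sets (compare \cite{H}).

\begin{lem}\label{trace}
Let $K$ be a perfect PAC field, and $k$ a perfect subfield with $\gal(k)$ finitely generated. For every formula $\varphi(x)$ over $k$ in $n$ variables, the set $\varphi(K)\cap k^n$ is defined in the field $k$ by a quasi-finite formula.
\end{lem}

\begin{proof}
Let $(K^*,k^*)$ be a $|k|^+$-saturated elementary extension of the pair $(K,k)$. Suppose that $a,b\in(k^*)^n$, and that in $k^*$ every quasi-finite formula over $k$ true of $a$ is true of $b$. By compactness and the closure properties above, it suffices to show that $a$ and $b$ have the same type over $k$ in $K^*$.

Let $M=k(a)\alg\cap k^*$. If $c$ is a tuple from $M$ and $\psi(x,y)$ is a quantifier-free formula over $k$ true of $(a,c)$, we can make $\exists y\,\psi$ quasi-finite: add to $\psi$ an algebraic equation over $k[a]$ for each coordinate of $c$, together with the condition that its leading coefficient is non-zero. So $k^*\models\exists y\,\psi(b,y)$. By saturation, there is a $k$-embedding $f:M\to k^*$ with $f(a)=b$.

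The restrictions $\gal(k^*)\to\gal(M)\to\gal(k)$ are onto, and their composite is bijective by Fact~\ref{facts}(4). So the second is bijective, which means that $M\alg=M\otimes_kk\alg$. The isomorphism $f\otimes\mathrm{id}:M\alg\to f(M)\alg$ commutes with the action of $\gal(K^*)$, since this group fixes $M$ and $f(M)$ pointwise. By Fact~\ref{eet}, with $\theta$ the identity, $f$ is elementary in $K^*$.
\end{proof}

\subsection*{A criterion for invariant measures}

The proof of the next lemma is the standard argument with a vector of least norm. See \cite{HI} for related criteria in ergodic theory.

\begin{lem}\label{overlap}
Let a group $G$ act on a Boolean algebra $\mathcal B$, and let $\mu$ be a measure on $\mathcal B$. Suppose that for each $g\in G$ there is a probability measure $\lambda_g$ with $\lambda_g\leq\mu$ and $g\lambda_g\leq\mu$. Then $\mathcal B$ has a $G$-invariant probability measure.
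\end{lem}

\begin{proof}
The probability measures form a compact subset of $[0,1]^{\mathcal B}$, and those fixed by a given $g$ form a closed subset. So we may assume that $G$ is countable. Extend all measures to countably additive measures on the $\sigma$-algebra generated by the clopen subsets of the Stone space. This preserves inequalities between measures.

Let $m=\sum_g\varepsilon_g\,g\mu$, where the $\varepsilon_g$ are positive with sum $1$. All translates of $m$ have the same null sets. Hence $G$ acts on the real Hilbert space $L^2(m)$ by the linear isometries
$$U_g\eta=(\eta\circ g^{-1})\sqrt{d(gm)/dm},$$
and $(U_g\eta)^2m=g(\eta^2m)$. Put $\xi=\sqrt{d\mu/dm}$. Since $g\lambda_g$ lies below both $g\mu$ and $\mu$,
$$\langle U_g\xi,\xi\rangle=\int\sqrt{\frac{d(g\mu)}{dm}\,\frac{d\mu}{dm}}\;dm\ \geq\ \int\frac{d(g\lambda_g)}{dm}\,dm=1 .$$
So the closed convex hull of the orbit of $\xi$ does not contain $0$. Its unique element $\eta$ of least norm is fixed by $G$, and $\eta^2m/\|\eta\|^2$ is an invariant probability measure.
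\end{proof}

\section{Measures in the finitely generated case}

In this section, we prove both results for perfect PAC fields with finitely generated Galois group. The general case is reduced to this one in the next section.

\begin{setting}\label{setting}
Let $k$ be a perfect PAC field, and suppose that $\sigma_1,\ldots,\sigma_e$ generate $\gal(k)$. Let $\pi:\hat F_e\to\gal(k)$ send the free generators to the $\sigma_i$. Using projectivity, fix a homomorphism
$$s:\gal(k)\to\hat F_e\qquad\text{with}\qquad\pi\circ s=\mathrm{id}.$$
\end{setting}

\subsection*{Random sections}

Let $E$ be a regular extension of $k$, and let $\Lambda(E)$ be the set of tuples $\bar\tau\in\gal(E)^e$ which restrict to $(\sigma_1,\ldots,\sigma_e)$. It is a coset of the compact group $\gal(Ek\alg)^e$, and so carries a Haar probability measure $\mathbb P_E$.

For $\bar\tau\in\Lambda(E)$, let $h_{\bar\tau}:\hat F_e\to\gal(E)$ send the free generators to the $\tau_i$. This map lifts $\pi$, so
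$$\rho_{\bar\tau}=h_{\bar\tau}\circ s:\gal(k)\to\gal(E)$$
is a section of the restriction map. Let $E_{\bar\tau}$ be a perfect PAC field realizing $\rho_{\bar\tau}$. The restriction $\gal(E_{\bar\tau})\to\gal(k)$ is an isomorphism, so $k\prec E_{\bar\tau}$ by Fact~\ref{eet}.

\begin{defn}\label{measure}
For $a\in E^n$ and a definable set $X\subseteq k^n$, put
$$\mu_{E,a}(X)=\mathbb P_E\{\bar\tau\in\Lambda(E): a\in X(E_{\bar\tau})\}.$$
If $V$ is an absolutely irreducible variety over $k$ with generic point $a$, put $\mu_V=\mu_{k(a),a}$.
\end{defn}

\begin{lem}\label{properties}
\begin{enumerate}
\item $\mu_{E,a}$ is a well-defined probability measure, independent of the choice of the fields $E_{\bar\tau}$.
\item $\mu_V$ depends only on $V$, and gives measure $1$ to $U(k)$ for every non-empty Zariski open $U\subseteq V$. A birational map $f$ from $V$ to $W$ over $k$ carries $\mu_V$ to $\mu_W$.
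\item If $a$ is a generic point of $V$, and $E$ is finite over $k(a)$ and regular over $k$, then
$$\mu_{E,a}\leq[E:k(a)]_s^{\,e}\;\mu_V .$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{trace} with $K=k$, the set $X$ is defined by a quasi-finite formula $\exists y\,\psi(x,y)$. Let $L$ be a finite normal extension of $E$ containing all solutions of $\psi(a,y)$. Then $a\in X(E_{\bar\tau})$ if and only if one of these solutions is fixed by the image of $\rho_{\bar\tau}$. This depends only on $\bar\tau|_L$, so it defines a clopen subset of $\Lambda(E)$. Finite additivity is clear.

(2) A $k$-isomorphism between regular extensions of $k$ extends to an isomorphism of their algebraic closures fixing $k\alg$, and this transports the whole construction. So the choice of $a$ is irrelevant. For every $\bar\tau$ we have $a\in U(k(a)_{\bar\tau})$, so $\mu_V(U(k))=1$. Finally, $f(a)$ is a generic point of $W$ and $k(f(a))=k(a)$, so $\mu_W=\mu_{k(a),f(a)}$, which is the image of $\mu_V$ under $f$.

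(3) Let $m=[E:k(a)]_s$. By regularity, $\gal(Ek\alg)$ has index $m$ in $\gal(k\alg(a))$. So $\Lambda(E)$ is a subset of $\Lambda(k(a))$ of probability $m^{-e}$, and $\mathbb P_E$ is $m^e$ times the restriction of $\mathbb P_{k(a)}$ to this subset. For $\bar\tau\in\Lambda(E)$ we may take $k(a)_{\bar\tau}=E_{\bar\tau}$. The inequality follows.
\end{proof}

\subsection*{Definable groups}

\begin{prop}\label{fg}
Every group $G$ definable in $k$ is definably amenable.
\end{prop}

\begin{proof}
Let $\calk\succ k$ be $|k|^+$-saturated. Let $V_1,\ldots,V_r$ be the $k$-irreducible components of maximal dimension $d$ of the Zariski closure of $G$. Since $G\cap V_i$ is dense in $V_i$, the set $G(\calk)$ contains a generic point of $V_i$. As $\calk/k$ is regular, $V_i$ is absolutely irreducible. Conversely, every element of $G(\calk)$ of transcendence degree $d$ over $k$ is a generic point of some $V_i$. Fix one such element $a$.

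We need two uniform bounds. By Lemma~\ref{dcl}, the product $ux$ is algebraic over $k(u,x)$ for all $u,x\in G(\calk)$. By saturation, there is $C$ such that $[k(u,x,ux):k(u,x)]\leq C$ for all such $u,x$. By Lemma~\ref{trace}, the relation ``$u,x\in G$ and $z=ux$'' is defined by a quasi-finite formula $\exists y\,\psi(u,x,z,y)$, with at most $D$ witnesses $y$, say. On the definable subsets of $G$, put
$$\mu=(CD)^e\,(\mu_{V_1}+\cdots+\mu_{V_r}).$$

Let $g\in G=G(k)$. Put $b=ga$, choose $c$ in $\calk$ satisfying $\psi(g,a,b,c)$, and let $E=k(a,b,c)$, a regular extension of $k$. Since $b=ga$ and $a=g^{-1}b$, the field $E$ is finite, of separable degree at most $CD$, over both $k(a)$ and $k(b)$. In particular, $b$ is also a generic point of some $V_i$. Lemma~\ref{properties}(3) gives
$$\mu_{E,a}\leq\mu\qquad\text{and}\qquad\mu_{E,b}\leq\mu .$$
As $\psi$ is quantifier-free, $\psi(g,a,b,c)$ holds in every $E_{\bar\tau}$. Since $k\prec E_{\bar\tau}$, in each of these fields $a$ lies in $G$ and $b=ga$. Thus $\lambda_g=\mu_{E,a}$ is a probability measure on $G$, and $g\lambda_g=\mu_{E,b}$. Now apply Lemma~\ref{overlap}.
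\end{proof}

\section{Arbitrary perfect PAC fields}

In this section, $K$ is any perfect PAC field and $\Gamma=\gal(K)$. We approximate the identity of $\Gamma$ by endomorphisms with finitely generated image, realize these by fields, and take ultralimits of the measures of the previous section. Let $I$ be the set of finite Galois extensions of $K$. Fix an ultrafilter $\cald$ on $I$ which contains $\{L:L\supseteq L_0\}$ for every $L_0\in I$.

\begin{lem}\label{approx}
There are perfect PAC fields $K\subseteq k_L\subseteq K_L$, for $L\in I$, such that $\gal(k_L)$ is finitely generated, $k_L$ is relatively algebraically closed in $K_L$, and the diagonal embedding $K\to\prod K_L/\cald$ is elementary.
\end{lem}

\begin{proof}
By Zorn's Lemma and compactness, there is a minimal closed subgroup $\Delta_L\leq\Gamma$ which maps onto $\gal(L/K)$. By projectivity, the restriction $\Gamma\to\gal(L/K)$ lifts to a homomorphism $r_L:\Gamma\to\Delta_L$. Thus
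$$r_L(\gamma)|_L=\gamma|_L\qquad(\gamma\in\Gamma).$$
By minimality, $\Delta_L$ is finitely generated and $r_L$ is onto. Let $k_L\subseteq K\alg$ be the fixed field of $\Delta_L$, which is perfect PAC by Fact~\ref{facts}(1). Let $K_L\supseteq k_L$ realize $r_L$. As $r_L$ is onto, $k_L$ is relatively algebraically closed in $K_L$.

We compare $K^*=\prod K_L/\cald$ with the ultrapower $K^\dagger=K^I/\cald$. Both are perfect PAC, and in both, every factor has Galois group $\Gamma$. So Fact~\ref{facts}(5) identifies $\gal(K^*)$ and $\gal(K^\dagger)$ with the same group
$$\varprojlim_{(N_L)}\ \prod_{L\in I}(\Gamma/N_L)\big/\cald ,$$
where $(N_L)_{L\in I}$ ranges over the families of open normal subgroups of $\Gamma$ of bounded index. The image of $\Gamma^I$ in this group is dense. An element $(\gamma_L)\in\Gamma^I$ sends $c\in K\alg$ to the class of $(r_L(\gamma_L)c)_L$ when viewed in $\gal(K^*)$, and to the class of $(\gamma_Lc)_L$ when viewed in $\gal(K^\dagger)$. The two sequences agree at every $L$ containing $c$, so they represent the same conjugate of $c$. By density, the identification commutes with restriction to $K\alg$. Fact~\ref{eet} gives $K^*\equiv_KK^\dagger$, and hence $K\prec K^*$.
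\end{proof}

For a set $X\subseteq K^n$ defined by a formula $\varphi$ over $K$, put
$$X_L=\varphi(K_L)\cap k_L^n .$$
This set is definable in $k_L$, by Lemma~\ref{trace}. By Lemma~\ref{approx}, any sentence over $K$ which holds in $K$ holds in $\cald$-almost all $K_L$. In particular, two formulas defining $X$ give the same $X_L$ for almost all $L$, and any Boolean relation among finitely many sets $X$ holds among the $X_L$ for almost all $L$.

\begin{thm}\label{measures}
Let $K$ be a perfect PAC field. One can assign to each absolutely irreducible variety $V$ over $K$ a probability measure $\mu_V$ on the definable subsets of $V(K)$, so that proper closed subvarieties have measure $0$ and birational maps over $K$ preserve the measures.
\end{thm}

\begin{proof}
For each $L$, fix generators and a splitting for $\gal(k_L)$ as in Setting~\ref{setting}, and let $\mu_{V,L}$ be the resulting measure on $V(k_L)$. Put $\mu_V(X)=\lim_\cald\mu_{V,L}(X_L)$. This is a probability measure. If $U$ is open in $V$, then $U(K)_L=U(k_L)$ for almost all $L$. If $f$ is a $K$-isomorphism from $U$ onto an open subset of $W$, and $X\subseteq U(K)$ is definable, then $f(X)_L=f(X_L)$ for almost all $L$. So both assertions follow from Lemma~\ref{properties}(2).
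\end{proof}

\begin{thm}\label{main}
Every group $G$ definable in a perfect PAC field $K$ is definably amenable. In particular, this holds if $K$ is a bounded perfect PAC field or a perfect Frobenius field.
\end{thm}

\begin{proof}
For almost all $L$, the formulas defining $G$ and its multiplication define a group in $K_L$. By Lemma~\ref{dcl}, $k_L$ is definably closed in $K_L$, so $G_L$ is a subgroup. By Lemma~\ref{trace}, $G_L$ and the graph of its multiplication are definable in $k_L$. Proposition~\ref{fg} gives a left-invariant probability measure $\nu_L$ on the definable subsets of $G_L$. For definable $X\subseteq G$, put
$$\nu(X)=\lim_\cald\nu_L(X_L).$$
This is a probability measure. If $g\in G$, then for almost all $L$ we have $g\in G_L$ and $(gX)_L=gX_L$. Hence $\nu(gX)=\nu(X)$.
\end{proof}

\subsection*{Finite group actions}

We also recover the application given in \cite{CR2}.

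\begin{cor}
Let $A$ be a finite group, and let $K$ be existentially closed among fields with an action of $A$. Every group definable in this structure is definably amenable, and Theorem~\ref{measures} induces a probability measure on the definable subsets of $V(K)$ for each absolutely irreducible variety $V$ over $K$.
\end{cor}

\begin{proof}
The fixed field $F=K^A$ is perfect PAC \cite{HK}. A basis of $K$ over $F$ identifies $K$ with some $F^m$, and the field operations and the action become definable in $F$. Under this identification, $V(K)$ is the set of $F$-points of the Weil restriction of $V$, which is absolutely irreducible. Apply Theorems~\ref{measures} and~\ref{main} to $F$.
\end{proof}

\subsection*{Concluding Remarks and Questions}

(1) The measures of Definition~\ref{measure} take rational values, since the events involved are clopen. If $\gal(k)$ is free on $\sigma_1,\ldots,\sigma_e$, then $s=\pi^{-1}$ and $\mu_V$ is the measure of \cite{CR1}. In that case Lemma~\ref{properties}(3) is a crude form of the change-of-measure computation in \cite[Section 3]{CR1}. When $\gal(k)$ is the universal Frattini cover of a finite group, we do not claim that $\mu_V$ equals the measure of \cite{CR2}. Is the latter an average of our measures over the splittings $s$?

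\medskip
(2) For bounded and Frobenius fields, known results extend Theorem~\ref{main} to interpretable groups. A bounded perfect PAC field eliminates imaginaries after naming parameters \cite{H}, which settles the first case. If $K$ is Frobenius, the $L\in I$ for which $\gal(L/K)$ has the embedding property are cofinal \cite{HL}, and we may take $\cald$ to concentrate on them. The group $\Delta_L$ is a projective Frattini cover of $\gal(L/K)$, hence the universal one, so $k_L$ is then Frobenius \cite[Proposition 24.3.5]{FJ}. Since $\Delta_L$ is a quotient of $\Gamma$ and maps onto $\gal(L/K)$, the perfect Frobenius field $\prod k_L/\cald$ has the same finite Galois groups as $K$ and is regular over $K$. It is therefore an elementary extension of $K$ \cite[Theorem 30.6.3]{FJ}. This is the approximation used in \cite{CR2}, and an ultralimit reduces the second case to the first.

\end{document}
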